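\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathrm{K3}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Anomaly Cancellations and Tensor Powers]{Twisted Anomaly Cancellations and Signatures Twisted by All Tensor Powers of the Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove anomaly cancellation formulas twisted by an arbitrary integral symmetric polynomial. With their help we determine, for every $k$ and every $n$, the best possible divisibility of the signature of $4k$ dimensional closed spin manifolds twisted by the $n$-th tensor power of the tangent bundle. The divisibilities for $n=0,1,2$ are due to Rokhlin and Ochanine, Hirzebruch, and Chen and Han.
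\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a $4k$ dimensional Riemannian manifold with complexified tangent bundle $T$. For $k=3$, Alvarez-Gaum\'e and Witten \cite{AW} discovered the identity
\[
\{\widehat L\}^{(12)}=\{8\widehat A\ch(T)-32\widehat A\}^{(12)}
\]
between characteristic forms. Liu \cite{Liu} extended it to all $k$ by modular invariance. His formula refines the proofs in \cite{HBJ,La} of the theorem of Rokhlin and Ochanine \cite{O}, that $16$ divides the signature of a closed spin manifold when $k$ is odd. Han and Zhang \cite{HZ} then added a line bundle.

Chen and Han \cite{CH} used the next two Fourier coefficients of the same modular forms to study the twisted signatures
\[
\Sig(M,T^{\otimes n})=\langle\widehat L\ch(T^{\otimes n}),[M]\rangle
\]
for $n=1,2$. Let $D(k,n)$ be the greatest common divisor of these integers over all closed spin manifolds of dimension $4k$. For $k\ge3$ their result reads
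\[
D(k,1)=D(k,2)=256\quad(k\text{ odd}),\qquad D(k,1)=D(k,2)=2048\quad(k\text{ even}),
\]
the divisibility for $n=1$ being due to Hirzebruch \cite{H}. They also found $D(1,2)=7\cdot256$ and $D(2,2)=23\cdot2048$, and proposed looking for further divisibilities \cite[Remark 5.1]{CH}.

Later work has produced cancellation formulas with auxiliary bundles \cite{W,HLZ} and congruences for string manifolds of dimension at most $28$ \cite{CH2,HH,WW}. The Hattori--Stong theorem \cite{St} reduces any single $D(k,n)$ to a finite computation, but supplies no formula. We know of no earlier determination of $D(k,n)$ in all dimensions for any $n\geq3$.

In this article we compute $D(k,n)$ for all $k\ge1$ and $n\ge0$. With $\binom{-1}2=1$, put
\[
E_n=\begin{cases}\gcd\big(\binom{n-1}2,2^8\big),&n\text{ odd},\\[2pt] \gcd\big(\binom{n-1}2,2^5\big),&n\text{ even},\end{cases}
\qquad
F_n=\begin{cases}4,&n\equiv1\pmod 8,\\2,&n\equiv5\pmod8,\\1,&\text{otherwise}.\end{cases}
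\]
We show that for $k\ge3$ and $n\le k$,
\begin{equation}\label{stable}
D(k,n)=\begin{cases}4^{n+2}F_n,&k\text{ odd},\\ 8^nE_n,&k\text{ even}.\end{cases}
\end{equation}
The right side divides $D(k,n)$ for all $k$ and $n$. Its first values are
\[
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\ \hline
k\text{ odd}&2^4&2^8&2^8&2^{10}&2^{12}&2^{15}&2^{16}\\
k\text{ even}&1&2^{11}&2^{11}&2^9&2^{12}&2^{16}&2^{19}
\end{array}
\]
For $n>k$ the odd primes dividing $k$ appear, and so do further powers of $2$ when $4\mid k$. Theorem \ref{main} gives the exact value in every case. We do not treat the spin$^c$ congruences of \cite{CH}.

From $q^3$ on, the Fourier coefficients used in \cite{CH} mix tensor powers with Adams operations. We therefore keep only the first three coefficients, and insert an arbitrary symmetric polynomial into the elliptic genus. The insertion is modelled on Hirzebruch's virtual genera of submanifolds, and the comparison of the two cusps is the method of \cite{HBJ,La,Liu,CH}. Applied to a power of one particular symmetric series, the resulting formulas carry the congruences for $n=1,2$ over to all $n\equiv1,2\pmod4$.

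Section 2 states the cancellation formulas. Section 3 derives the divisibilities and constructs examples. Section 4 determines $D(k,n)$. The proofs of the cancellation formulas, and of two congruences needed in Section 4, are given in Section 5.

\section{Twisted Anomaly Cancellation Formulas}

Let $\pm x_1,\dots,\pm x_{2k}$ be the formal Chern roots of $T$, so that the total Pontryagin form is $\prod(1+x_i^2)$. A form of degree $4j$ is said to have \emph{weight} $j$, and $e_j$ is the $j$-th elementary symmetric function. We have $\widehat A=\prod\frac{x_i/2}{\sinh(x_i/2)}$ and $\widehat L=\prod\frac{x_i}{\tanh(x_i/2)}$. Set
\begin{gather*}
L=\prod_i\frac{x_i}{\tanh x_i},\qquad W_i=\tanh^2x_i,\qquad z_i=\sinh^2x_i=\frac{W_i}{1-W_i},\\
u=\frac12\sum_iz_i,\qquad l=\frac k2,\qquad U=l+u .
\end{gather*}
For closed oriented $M$ write $\ell(\alpha)=\langle L\alpha,[M]\rangle$ and $m_j=\ell(u^j)$. The substitution $x_i\mapsto2x_i$ sends $\widehat L$ to $2^{2k}L$ and $\ch(T)$ to $8U$, and multiplies forms of top degree by $2^{2k}$. Hence
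\begin{equation}\label{sig}
\Sig(M,T^{\otimes n})=8^n\ell(U^n).
\end{equation}

Define linear operators $\partial_1,\partial_2$ on power series in the $W_i$ by
\begin{equation}\label{ops}
\partial_\nu\prod_iW_i^{a_i}=\Big(\sum_ia_i\big(z_i+\tfrac12\big)\Big)^{\nu}\prod_iW_i^{a_i}.
\end{equation}
They are the coefficients in the expansion
\[
\Xi\big(W_ie^{-\tau(z_i+1/2)}\big)=\Xi-\tau\,\partial_1\Xi+\tfrac12\tau^2\,\partial_2\Xi+O(\tau^3).
\]
Consequently
\begin{equation}\label{chain}
\partial_1\eta^a=a\eta^{a-1}\partial_1\eta,\qquad
\partial_2\eta^a=a\eta^{a-1}\partial_2\eta+a(a-1)\eta^{a-2}(\partial_1\eta)^2 .
\end{equation}
Call a symmetric series in the $W_i$ \emph{admissible} if it has integer coefficients and all its terms have even degree. If $\eta$ is admissible, then $\partial_1\eta$ and $\partial_2\eta$ have integer coefficients.

\begin{theorem}\label{cancel}
Let $\Xi$ be a symmetric polynomial in the $W_i$ with integer coefficients, homogeneous of degree $j\le k$. For $0\le m\le k-j$ with $m\equiv k-j\pmod 2$ there are virtual bundles $b_m$, which are integral polynomials in the exterior powers of $T$, such that the forms $h_m=\{\widehat A\ch(b_m)\}^{(4k)}$ satisfy
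\begin{align*}
\{L\,\Xi\}^{(4k)}&=\sum_m8^mh_m,\\
\{L(U\Xi-\partial_1\Xi)\}^{(4k)}&=\sum_m2m\,8^mh_m,\\
\{L(U^2\Xi-2U\partial_1\Xi+\partial_2\Xi)\}^{(4k)}&=\sum_m\frac{m(16m-9)}4\,8^mh_m.
\end{align*}
\end{theorem}

For $\Xi=1$ these identities are equivalent to Liu's formula together with Theorems 2.1--2.4 of \cite{CH}. On a closed spin manifold the integrals of the $h_m$ are integers by the index theorem, and they are even when $k$ is odd \cite{AH}. This gives the following.

\begin{corollary}
Let $M$ be closed and spin. If $k$ is even and $\Xi$ is admissible, then
\begin{equation}\label{even}
\ell(U\Xi-\partial_1\Xi)\in2^8\ZZ,\qquad \ell(U^2\Xi-2U\partial_1\Xi+\partial_2\Xi)\in2^5\ZZ.
\end{equation}
If $k$ is odd, there is an even integer $h$ with
\begin{equation}\label{odd}
\ell(1)\in8h+2^{10}\ZZ,\qquad \ell(U)\in16h+2^{11}\ZZ,\qquad \ell(U^2)\in14h+2^8\ZZ.
\end{equation}
\end{corollary}

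\section{Spin Manifolds and Divisibilities of Twisted Signatures}

From now on $M$ is closed and spin. Let $\HH$ be the image of $H^{4*}(M;\ZZ_{(2)})$ in rational cohomology. Unless an odd prime is named, congruences are taken in $\HH$ or in $\ZZ_{(2)}$. We use repeatedly that $\alpha\equiv\beta\pmod 2$ implies $\alpha^a\equiv\beta^a\pmod{2a}$.

The series $\tanh x$ and $\sinh^2x$ have $2$-integral coefficients. So $L$ and all integral symmetric series in the $W_i$ lie in $\HH$, and $\ell(\HH)\subset\ZZ_{(2)}$. Recall that $p_i$ reduces to $w_{2i}^2$ modulo $2$. By \cite{Th} there are integral classes $\lambda,Q$, reducing to $w_4,w_8$, with
\[
p_1=2\lambda,\qquad p_2=\lambda^2+2Q.
\]

\begin{lemma}\label{xi}
One has $u\in\HH$ and $u^2\equiv p_2+e_2(z)^2\equiv\xi\pmod2$, where $\xi$ is the admissible series
\[
\xi=\sum_{i<j}\ \sum_{\substack{a,b\ge1\\ a+b\ \mathrm{even}}}W_i^aW_j^b .
\]
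If $k$ is odd, every $m_j$ is even.
\end{lemma}

\begin{proof}
Let $\sigma=\sum z_i\in\HH$, with component $\sigma_j$ of weight $j$. Summing the identity $\sinh^22x_i=4(z_i+z_i^2)$ gives
\[
\sigma+\sigma^2-2e_2(z)=\sum_{j\geq1}4^{j-1}\sigma_j\equiv2\lambda\pmod4 .
\]
Since $1+\sigma$ is a unit, $\sigma\in2\HH$, and then $u\equiv\lambda+e_2(z)\pmod2$. Squaring gives $u^2\equiv e_2(x^2)+e_2(z^2)$. Modulo $2$ one has $x^2\equiv W+W^3+\cdots$ and $z^2\equiv W^2+W^4+\cdots$, so this is $\xi$.

Modulo $2$, therefore, $Lu^j\equiv\alpha+\lambda\beta$ with $\alpha,\beta$ polynomials in the Pontryagin classes. Its top component reduces to $a^2+w_4b^2$, where $a,b$ are mod $2$ classes of degrees $2k,2k-2$. By Wu's formula $w_4b^2=Sq^4(b^2)=(Sq^2b)^2$. The Wu classes of a spin manifold vanish in degrees not divisible by $4$. So for odd $k$ every class of degree $2k$ has square zero.
\end{proof}

To handle examples, put $\gamma_j=\tau^j/j!$ and
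\[
P_M=\ell(e^{\tau u})=\sum_{j=0}^km_j\gamma_j,\qquad \nabla P_M=\Big(\frac d{d\tau}+l\Big)P_M .
\]
The map $M\mapsto P_M$ is a ring homomorphism on $\Omega_*^{\mathrm{Spin}}$, and $\nabla$ obeys the Leibniz rule on products of manifolds. Moreover
\[
\nabla^rP_M=\sum_j\ell(U^ru^j)\gamma_j,\qquad e^{l\tau}P_M=\sum_n\ell(U^n)\gamma_n .
\]
Congruences between such series refer to the coefficients of the $\gamma_j$.

Let $H_a=\mathbf HP^a$, with $H_0$ a point, and let $O$ be the Cayley plane. As in \cite{CH}, we also use the K3 surface and a Bott manifold $B$, which is spin of dimension $8$ with $\widehat A(B)=1$ and $\Sig(B)=0$.

\begin{lemma}\label{examples}
One has
\begin{gather*}
P_{\KK}=-16-24\gamma_1,\qquad P_B=256\gamma_1+224\gamma_2,\qquad P_O=1-2\gamma_1+4\gamma_2,\\
P_{H_2}=1-\gamma_1+\gamma_2,\qquad P_{H_3}=8\gamma_3,\qquad P_{H_4}=P_O+27\gamma_3+81\gamma_4,\\
P_{H_5}=112\gamma_3+512\gamma_4+1024\gamma_5 .
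\end{gather*}
On $H_a$, $a\ge2$, one has $m_a=(a-1)^a$ and $m_{a-1}=(a-3)(a-1)^{a-1}$.

On $H_a\times O^b$, with $a\ge2$ even, $P\equiv P_{H_a}\pmod2$, and there are integers $\psi_j$ with
\begin{equation}\label{psi}
\ell(Uu^j)=\binom j2\psi_{j-2},\qquad \psi_j\equiv\binom{a+3}{a-2-j}\pmod 2 .
\end{equation}
\end{lemma}

\begin{proof}
In low weights,
\begin{equation}\label{low}
L=1+\tfrac23\lambda+\tfrac1{45}(7p_2-p_1^2)+\cdots,\qquad u=\lambda+\tfrac13(\lambda^2-2Q)+\cdots .
\end{equation}
For $\KK$ we have $\lambda=-24$, and for $B$ we have $\lambda^2=224$, $Q=-48$. For $O$, $p=1+6y+39y^2$ with $y$ a generator of $H^8$ \cite{BH}. This gives $L=1+\frac{14}{15}y+y^2$ and $u=-2y-\frac2{15}y^2$. The first three polynomials follow.

For $H_a$ one has $p=(1+x^2)^{2a+2}/(1+4x^2)$, where $x^2$ generates $H^4$ \cite{BH}. With $z=\sinh^2x$ this gives
\[
u=(a-1)z-2z^2,\qquad U=(1+2z)(a/2-z).
\]
Substituting first $\tanh x$ and then $z$ for $x$, we get for any polynomial $F$
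\[
\ell(F(u))=\Res_{x=0}\frac{F(u)\tanh2x}{2\tanh^{2a+2}x}\,dx=\Res_{z=0}\frac{F(u)(1+z)^{a+1}}{(1+2z)z^{a+1}}\,dz .
\]
The stated values for $H_a$ are read off from this. Next, with $u'=du/dz$,
\[
\frac{U(1+z)^{a+1}}{(1+2z)z^{a+1}}=-\frac12\frac d{dz}\frac{(1+z)^{a+2}}{z^a},\qquad
u'\,\frac{(1+z)^{a+2}}{z^a}=-\frac d{dz}\frac{(1+z)^{a+3}}{z^{a-1}} .
\]
Two integrations by parts give $\ell(Uu^j)=\binom j2\psi_{j-2}$, where $\psi_j$ is the coefficient of $z^{a-2}$ in $u^ju'(1+z)^{a+3}$. For even $a$ we have $u\equiv z$ and $u'\equiv1$ modulo $2$, which proves \eqref{psi} for $b=0$.

Now \eqref{psi} says that $\nabla P=\gamma_2\sum\psi_j\gamma_j$. Since $P_O\equiv1\pmod 2$ and $\nabla P_O=8\gamma_2$, the Leibniz rule gives the general case.
\end{proof}

In particular,
\begin{equation}\label{small}
\begin{gathered}
\Sig(\KK,T^{\otimes n})=-4^{n+2}(3n+1),\\
\Sig(H_2,T^{\otimes n})=8^n\binom{n-1}2,\qquad \Sig(B,T^{\otimes n})=8^n\cdot16n(7n+9).
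\end{gathered}
\end{equation}

\subsection{The case of odd $k$}

\begin{theorem}\label{thodd}
If $k$ is odd, then $4^{n+2}F_n$ divides $\Sig(M,T^{\otimes n})$.
\end{theorem}

\begin{proof}
Put $\eta=U-\frac12\in\HH$. By \eqref{odd}, $\ell(\eta)\equiv12h$ and $\ell(\eta^2)\equiv0$ modulo $2^8$. Every $\ell(\eta^j)$ is even by Lemma \ref{xi}. Hence
\[
4^{-n}\Sig(M,T^{\otimes n})=\ell\big((1+2\eta)^n\big)\equiv8h(3n+1)+\sum_{j=3}^52^j\binom nj\ell(\eta^j)\pmod{2^7}.
\]
Each term is divisible by $16$. If $n\equiv1\pmod4$, then $4\mid3n+1$ and $2\mid\binom n3$, so each term is divisible by $32$. If $n\equiv1\pmod8$, then also $4\mid\binom n3$ and $2\mid\binom n4$, so each term is divisible by $64$.
\end{proof}

\begin{proposition}\label{prodd}
For every odd $k\ge3$ and every $n$, the power of $2$ in Theorem \ref{thodd} is best possible.
\end{proposition}

\begin{proof}
By \eqref{small}, $4^{-j}\Sig(H_2,T^{\otimes j})$ equals $1$ for $j=0$ and is divisible by $8$ for $j>0$. By Theorem \ref{thodd} and the binomial formula, multiplying $M$ by $H_2$ therefore leaves $4^{-n}\Sig(M,T^{\otimes n})$ unchanged modulo $2^7$. So it suffices to find examples with $k=1$ or $k=3$. For even $n$, and for $n\equiv1\pmod8$, take $\KK$.

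For the other $n$, let $Y$ be a smooth hypersurface of degree $(2,1,1)$ in $\mathbf CP^1\times\mathbf CP^2\times\mathbf CP^4$. If $a,b,c$ are the hyperplane classes, then $c_1=2b+4c$, so $Y$ is spin. Also
\[
\lambda=b^2-bc+2c^2-2a(b+c),\qquad m_3=\langle\lambda^3,[Y]\rangle=2\cdot18-6=30 .
\]
The manifold $\KK\times H_2$ has signature $-16$ and $m_3=-72$. Adding a multiple of it to $Y$ gives a class with signature $0$ and $m_3\equiv2\pmod4$. By \eqref{odd}, its numbers $m_0,m_1,m_2$ vanish modulo $2^8$. Hence
\[
4^{-n}\Sig(\,\cdot\,,T^{\otimes n})=\ell\big((3+2u)^n\big)\equiv8\binom n33^{n-3}m_3\pmod{2^8}.
\]
This has $2$-adic valuation $4$ for $n\equiv3\pmod4$ and $5$ for $n\equiv5\pmod8$.
\end{proof}

\subsection{The case of even $k$}

Here $U\in\HH$. Note that
\[
E_{4i}=E_{4i+3}=1,\qquad E_{4i+1}=\gcd(2i,2^8),\qquad E_{4i+2}=\gcd(2i,2^5).
\]

\begin{lemma}\label{key}
Let $k$ be even, $c\in\ZZ$, $i\ge0$ and $r\in\{1,2\}$. Then
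\[
\ell\big(U^r(u+c)^{4i}\big)\equiv0\pmod{E_{4i+r}} .
\]
\end{lemma}

\begin{proof}
The series $\Xi=(\xi+c)^{2i}$ is admissible, and $(u+c)^{4i}\equiv\Xi\pmod{4i}$ by Lemma \ref{xi}. By \eqref{chain}, $\partial_1\Xi$ and $\partial_2\Xi$ lie in $2i\HH$. Now apply \eqref{even}.
\end{proof}

Taking $c=l$ and using \eqref{sig}, we obtain the following.

\begin{theorem}\label{theven}
If $k$ is even, then $8^nE_n$ divides $\Sig(M,T^{\otimes n})$.
\end{theorem}

\begin{proposition}\label{preven}
For every $k\equiv2\pmod4$ and every $n$, the power of $2$ in Theorem \ref{theven} is best possible.
\end{proposition}

\begin{proof}
Write $l=2b+1$. The manifold $H_2\times O^b$ has signature $1$, which settles $n=0$. On it $\psi_0$ is odd and the other $\psi_j$ are even. For $n\ge3$, \eqref{psi} gives
\[
\ell(U^n)=\binom{n-1}2\sum_j\binom{n-3}jl^{n-3-j}\psi_j ,
\]
an odd multiple of $\binom{n-1}2$. The only cases left have $n\equiv2\pmod4$ and $E_n=2^5$, or $n\equiv1\pmod{2^9}$ and $E_n=2^8$.

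For these take $B\times O^b$. All coefficients of $e^{l\tau}P_O^b=\sum c_j\gamma_j$ are odd, and
\[
\ell(U^n)=256\,n\,c_{n-1}+224\binom n2c_{n-2}.
\]
This has $2$-adic valuation $5$ in the first case and $8$ in the second.
\end{proof}

\section{Best Possible Divisibilities for All Tensor Powers}

Put $A_j=\binom njl^{n-j}$ for $j\le n$, and $A_j=0$ for $j>n$. Then
\begin{equation}\label{expand}
\ell(U^n)=\sum_{j=0}^kA_jm_j .
\end{equation}

\begin{theorem}\label{main}
For all $n\ge0$,
\[
D(1,n)=4^{n+2}(3n+1),\qquad D(2,n)=8^n\gcd\Big(\binom{n-1}2,\,16n(7n+9)\Big).
\]
For $k\ge3$ and all $n\ge0$ the following hold.
\begin{enumerate}
\item[(a)] The odd part of $D(k,n)$ is the odd part of the greatest common divisor of the integers $\binom njk^{n-j}$, $0\le j\le\min(k,n)$.
\item[(b)] The $2$-part of $D(k,n)$ is $4^{n+2}F_n$ if $k$ is odd, and $8^nE_n$ if $k\equiv2\pmod4$.
\item[(c)] If $4\mid k$, the $2$-part of $8^{-n}D(k,n)$ is the $2$-part of the greatest common divisor of the following integers. For $n\not\equiv3\pmod4$ they are
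\[
E_jA_j\quad(0\le j<k,\ j\equiv n\bmod4),\qquad A_k .
\]
For $n\equiv3\pmod4$ they are
\[
A_j\quad(0\le j<k-1,\ j\equiv3\bmod4),\qquad \gcd(l-2,8)A_{k-1},\qquad A_k+3A_{k-1}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Formula \eqref{stable} holds for $k\ge3$ and $n\le k$.
\end{corollary}

\begin{proof}
The list in (a) contains $1$. The list in (c) contains an odd multiple of $E_n$, and Theorem \ref{theven} gives the opposite bound.
\end{proof}

The groups $\Omega_4^{\mathrm{Spin}}$ and $\Omega_8^{\mathrm{Spin}}$ are generated by $\KK$ and by $H_2,B$, respectively \cite{M}. So the cases $k=1,2$ of Theorem \ref{main} follow from \eqref{small}. Part (b) was proved in Section 3. For (a) and (c) we shall use the $16$ dimensional class
\[
Z=2H_4-27H_2^2+25\,O,\qquad P_Z=216\gamma_3 .
\]

\subsection{Odd primes}

Fix an odd prime $p$. The number $8^jm_j=\Sig(M,(T-4k)^{\otimes j})$ is an integer. So \eqref{expand} gives $v_p(D(k,n))\ge\min_{j\le k}v_p(A_j)$, and (a) asserts equality. We may test this on $\Omega^{\mathrm{Spin}}_{4k}\otimes\ZZ_{(p)}$. Let $V_k$ be the image of this group under $M\mapsto P_M$.

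\begin{lemma}\label{full}
If $p\ge5$ and $k\ge4$, then $V_k$ contains every polynomial in $\ZZ_{(p)}[\tau]$ of degree at most $k$.
\end{lemma}

\begin{proof}
For $k=4$, the classes $Z$ and $\KK\times H_3$ give $\tau^3$ and $\tau^4$. The polynomials of $H_2^2$, $H_2\times B$ and $B^2$ have lowest terms $1$, $256\tau$ and $256^2\tau^2$. This proves the case $k=4$.

For $k>4$, induction and multiplication by $\KK$ give all multiples of $2+3\tau$ of degree at most $k$. It remains to find one element of $V_k\cap\ZZ_{(p)}[\tau]$ whose value at $\tau=-2/3$ is a unit. For $k=6$ take $P_{H_3}^2$. For $k\ge7$ take $P_{H_3}\cdot1$, where $1\in V_{k-3}$.

For $k=5$ and $p\ne17$ take $P_{H_2}P_{H_3}$, noting that $P_{H_2}(-2/3)=17/9$. For $k=5$ and $p=17$ take $P_{H_5}=\frac8{15}\tau^3(35+40\tau+16\tau^2)$, whose last factor has the value $139/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
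\emph{Suppose $p\nmid k$.} Then $A_0$ is a unit, and we need a class on which $\ell(U^n)$ is a unit. For $p=3$ take $\KK^k$, since $P_{\KK}\equiv-1\pmod3$. For $p\ge5$ and $k\ge4$ use $1\in V_k$.

For $p\ge5$ and $k=3$, \eqref{expand} shows that $l^{-n}\ell(U^n)$ modulo $p$ depends only on $n$ modulo $p$. On $H_3$ it is a unit unless $n\equiv0,1,2\pmod p$. For $n=0,1,2$ the values of $\ell(U^n)$ on $\KK\times H_2$ are $-16,-32,-28$. The remaining case $p=7$, $n=2$ is settled by $\KK\times B$, where $\ell(U^2)=-55\cdot2^9$.

\emph{Suppose $p\mid k$ and $p\ge5$.} Write $j<k$ as $pi+j'$ with $0\le j'<p$. Lemma \ref{full} gives $\tau^{j'}\in V_{k-pi}$. So $V_k$ contains $\tau^{j'}P_{H_{pi}}$, whose leading term is a unit times $\gamma_j$. For $j=k$ the same holds for $P_{H_k}$. Thus $m_0,\dots,m_k$ can be prescribed arbitrarily in $\ZZ_{(p)}$, which proves equality.

\emph{Suppose $p=3$ divides $k$.} Let $j\le k$ be the least index at which $v_3(A_j)$ is minimal. If $j\not\equiv1\pmod3$, take $H_j\times\KK^{k-j}$. Here $m_j$ is a unit and all later $m_i$ are divisible by $3$, so $v_3(\ell(U^n))=v_3(A_j)$.

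If $j\equiv1\pmod3$, then $j\le k-2$, and we take $H_{j+1}\times\KK^{k-j-1}$. Here $m_j$ is a unit and $3\mid m_i$ for $i>j+1$. So it suffices to show that $v_3(A_{j+1})>v_3(A_j)$. Otherwise $A_{j+1}/A_j=(n-j)/((j+1)l)$ is a unit, whence $3\mid n-j$. Then $A_{j+2}/A_{j+1}=(n-j-1)/((j+2)l)$ has negative valuation, contradicting minimality.
\end{proof}

\subsection{The prime $2$ when $4\mid k$}

Put $s=k/4$ and $K=l-2=2(s-1)$. Let $\rho=\langle p_2^{K-1}p_3^2,[M]\rangle$, with $\rho=0$ if $K=0$. The following lemma is proved in Section 5.

\begin{lemma}\label{top}
If $4\mid k$, then
\begin{align}
m_{k-1}&\equiv3m_k+K\rho\pmod{\gcd(2K,8)},\label{top1}\\
\ell(U^2u^{k-4})&\equiv K(m_k+\rho)\pmod{\gcd(2K,32)}.\label{top2}
\end{align}
\end{lemma}

Let $M_i=H_{4i}\times O^{s-i}$ for $0\le i\le s$. By Lemma \ref{examples}, on $M_i$:
\begin{itemize}
\item $m_{4i}$ is odd, and $m_j$ is even for $j>4i$;
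\item if $i\ge1$, then $m_{4i-1}$ is odd, $\psi_j$ is odd for $\max(0,4i-5)\le j\le4i-2$, and $\psi_j$ is even for $j>4i-2$.
\end{itemize}
The odd Pontryagin classes of $H_a$ and $O$ are divisible by $2$, so $\rho$ is even on every $M_i$.

We also need a closed spin manifold $N$ of dimension $24$ whose Pontryagin number $p_3^2$ is odd. It exists by Anderson, Brown and Peterson \cite{ABP}: their $2$-local splitting of $M\mathrm{Spin}$ has a summand $ko\langle24\rangle$ indexed by the partition $(3,3)$, and the bottom homotopy group of this summand is detected by $p_3^2$. (See also \cite{AS}.) For $k\ge8$ put $N'=N\times H_{k-6}$. Modulo $2$, $p_3(N')\equiv p_3(N)$, and $p_2(H_{k-6})$ generates $H^8(H_{k-6})$. Hence $\rho$ is odd on $N'$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
We shall write $\ell(U^n)$ as a linear combination of homomorphisms $\Omega_{4k}^{\mathrm{Spin}}\to\ZZ_{(2)}$ that are linearly independent modulo $2$. The least valuation attained by $\ell(U^n)$ is then the least valuation of a coefficient.

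\smallskip
\emph{Case 1: $n=n'+r$ with $4\mid n'$ and $r\in\{0,1,2\}$.} Let $C_i=\binom{n'}{4i}l^{n'-4i}$. Grouping the binomial expansion in fours and using $u^{k+1}=0$, we have
\[
U^{n'}=\sum_{i=0}^sC_iG_i,\qquad G_0=1,\qquad G_i=u^{4i}+\sum_{t=1}^3c_{i,t}u^{4i-t},
\]
where
\[
c_{i,t}=l^t\prod_{a=1}^t\frac{4i+1-a}{n'-4i+a}\in2i\,l^t\,\ZZ_{(2)} .
\]
If $4i>n'$, then $C_i=0$ and we take $c_{i,t}=0$. Define
\[
X_i=\ell(U^rG_i)/E_{4i+r}\quad(i<s),\qquad X_s=\ell(U^rG_s)/l^r .
\]
Since $l$ is even, $4i$ divides $c_{i,t}$. Also $c_{s,t}U^ru^{k-t}\in l^{r+1}\HH$. With Lemma \ref{key} it follows that the $X_i$ are $2$-integral and
\[
X_i\equiv\ell(U^ru^{4i})/E_{4i+r}\quad(i<s),\qquad X_s\equiv m_k\pmod2 .
\]
The coefficient of $X_i$ in $\ell(U^n)$ is $C_iE_{4i+r}$ for $i<s$, and $C_sl^r$ for $i=s$. These are unit multiples of $A_{4i+r}E_{4i+r}$ and $A_k$, as required.

For independence we find, for each $i$, a class on which $X_i$ is odd and $X_j$ is even for all $j>i$. If $r=0$ or $i=s$, take $M_i$. Now let $r\in\{1,2\}$ and $i<s$. Call $i$ \emph{saturated} if $E_{4i+r}$ has its largest possible value, namely $2^8$ for $r=1$ and $2^5$ for $r=2$. In particular $0$ is saturated.

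Suppose $i$ is not saturated, so that $E_{4i+r}$ is the $2$-part of $2i$. On $M_{i+r-1}$, formula \eqref{psi} gives
\[
\ell(U^ru^{4j})\equiv2j\,\psi_{4j+r-3}\pmod{4j}\qquad(j\ge1).
\]
Hence $X_i$ is odd and $X_j$ is even for $i<j<s$. Also $X_s$ is even, unless $r=2$ and $i=s-1$. In that case $32\nmid K$, and \eqref{top2} gives $X_{s-1}\equiv X_s+\rho\pmod2$ on all spin manifolds. Then one of $N'$ and $N'+M_s$ has $X_s$ even and $X_{s-1}$ odd.

Suppose $i$ is saturated. Take $B\times M'$, where $M'=H_2\times H_{4i}\times O^{s-i-1}$. Write $P_{M'}=\sum m_j'\gamma_j$. Modulo $2$ this is $(1+\gamma_1+\gamma_2)P_{H_{4i}}$, so $m'_{4i}$ is odd and $m'_{4j}$ is even for $j>i$. The polynomials
\[
P_B,\qquad \nabla P_B=256+480\gamma_1+224\gamma_2,\qquad \nabla^2P_B=736+704\gamma_1+224\gamma_2
\]
are divisible by $32$. In any integral multiple of $\gamma_1$ or $\gamma_2$, the coefficient of $\gamma_{4j}$ is divisible by $2j$. The Leibniz rule therefore gives
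\[
\ell(Uu^{4j})\equiv256\,m'_{4j}\pmod{64j},\qquad \ell(U^2u^{4j})\equiv32\,m'_{4j}\pmod{64}.
\]
So $X_j\equiv m'_{4j}\pmod2$ for saturated $j<s$, and $X_j$ is even for the other $j<s$. Finally $X_s$ is even, because $32\mid P_B$. This completes Case 1.

\smallskip
\emph{Case 2: $n\equiv3\pmod4$.} Grouping in the same way,
\[
U^n=\sum_{i=0}^{s-1}A_{4i+3}G_i+A_ku^k,\qquad G_i=u^{4i+3}+\sum_{t=1}^3c_{i,t}u^{4i+3-t},
\]
with new coefficients $c_{i,t}\in l^t\ZZ_{(2)}$. Lemma \ref{key}, with $c=0$ and $i=s-1$, shows that $m_{k-3}$ is even and that $\gcd(K,4)$ divides $m_{k-2}$. Since $l=K+2$, the numbers $lm_{k-2}$, $l^2m_{k-3}$ and $l^3m_{k-4}$ are divisible by $8$. Thus $\ell(G_{s-1})\equiv m_{k-1}\pmod8$.

Put $g=\gcd(K,8)$. By \eqref{top1}, $X^*=(\ell(G_{s-1})-3m_k)/g$ is $2$-integral, and
\[
\ell(U^n)=\sum_{i=0}^{s-2}A_{4i+3}\,\ell(G_i)+(A_k+3A_{k-1})m_k+gA_{k-1}X^* .
\]
These are the coefficients in the statement. Since $\ell(G_i)\equiv m_{4i+3}\pmod2$, the values of $\ell(G_0),\dots,\ell(G_{s-2}),m_k$ on $M_1,\dots,M_s$ form a unitriangular matrix modulo $2$. It remains to separate $X^*$ from these functionals.

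If $g<8$, then $X^*\equiv\rho\pmod2$ by \eqref{top1}. So $X^*$ is even on all $M_i$ and odd on $N'$, which gives independence.

If $g=8$, take $Z\times H_{k-4}$, with polynomial $216\gamma_3P_{H_{k-4}}$. All its $m_j$ are divisible by $8$, $m_k=0$, and $m_{k-1}$ is an odd multiple of $216\binom{k-1}3$. As $\binom{k-1}3$ is odd, $X^*$ is odd on this class, while the other functionals are even.
\end{proof}

\section{Proofs of the Cancellation Formulas and of Lemma \ref{top}}

Let $f(x)=x+\cdots$ be the unique odd power series satisfying
\begin{equation}\label{ode}
f'^2=1-2\delta f^2+\varepsilon f^4 .
\end{equation}
The coefficient of $x^{2i+1}$ in $f$ is a rational polynomial of degree $i$ in $\delta,\varepsilon$, where $\delta$ has degree $1$ and $\varepsilon$ has degree $2$.

We use the following classical expansion \cite{Za,HBJ}. There are series
\[
8\delta_2=-1-24q^{1/2}-\cdots,\qquad \varepsilon_2=q^{1/2}+8q+\cdots
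\]
in $\ZZ[[q^{1/2}]]$ such that, for $(\delta,\varepsilon)=(\delta_2,\varepsilon_2)$ and $y=e^x+e^{-x}-2$,
\begin{equation}\label{product}
f(x)=2\sinh\frac x2\,\prod_{a\ge1}\frac{1-yq^a/(1-q^a)^2}{1-yq^{a-1/2}/(1-q^{a-1/2})^2}.
\end{equation}
Recall also that each $e_j(y_1,\dots,y_{2k})$ is the Chern character of an integral combination of exterior powers of $T$.

\subsection{Proof of Theorem \ref{cancel}}

By homogeneity,
\begin{equation}\label{genus}
\Big\{\prod_i\frac{x_i}{f(x_i)}\cdot\Xi\big(f(x_1)^2,\dots,f(x_{2k})^2\big)\Big\}^{(4k)}=\sum_{m+2r=k-j}h_m(8\delta)^m\varepsilon^r,
\end{equation}
where the $h_m$ are characteristic forms independent of $\delta$ and $\varepsilon$.

First specialize to $(\delta_2,\varepsilon_2)$. By \eqref{product}, both $f^2$ and $2\sinh(x/2)/f$ lie in $\ZZ[y][[q^{1/2}]]$. So every Fourier coefficient of the left side is $\{\widehat A\ch(b)\}^{(4k)}$ for an integral polynomial $b$ in the exterior powers of $T$. The series $(8\delta_2)^m\varepsilon_2^r$ is integral with leading term $\pm q^{r/2}$. Induction on $r$ shows that each $h_m$ has the asserted form.

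Next we work over $\mathbf Q[t]/(t^3)$. We claim that
\[
\delta=1+3t,\qquad \varepsilon=e^{-2t},\qquad f=e^{-tz}\tanh x\qquad(z=\sinh^2x)
\]
satisfy \eqref{ode}. After multiplication by $(1+z)^2e^{2tz}$ the equation becomes
\[
\big(1-2tz(1+z)\big)^2=(1+z)^2e^{2tz}-2(1+3t)z(1+z)+z^2e^{-2t(1+z)} .
\]
Both sides equal $1-4tz(1+z)+4t^2z^2(1+z)^2$ modulo $t^3$, which proves the claim.

Insert these values in \eqref{genus}, multiply by $e^{(k-j)t}$, and put $\tau=2t$. Since $\Xi$ is homogeneous of degree $j$, we obtain modulo $\tau^3$
\begin{align*}
\Big\{Le^{\tau U}\,\Xi\big(W_ie^{-\tau(z_i+1/2)}\big)\Big\}^{(4k)}
&=\sum_m8^mh_m\big((1+3t)e^t\big)^m\\
&=\sum_m8^mh_m\Big(1+2m\tau+\frac{m(16m-9)}4\,\frac{\tau^2}2\Big).
\end{align*}
The coefficients of $1$, $\tau$ and $\tau^2/2$ are the three identities. \qed

\subsection{Proof of \eqref{top1}}

We identify classes of top degree with their integrals. One has
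\begin{gather*}
\widehat A=1-\frac\lambda{12}+\frac{3\lambda^2-Q}{720}+\cdots,\\
e_2(y)=p_2+\frac\alpha{12}+\frac\beta{720}+\cdots,\qquad e_3(y)=p_3+\frac{p_1p_3-4p_4}{12}+\cdots,
\end{gather*}
where $\alpha=p_1p_2-3p_3$ and $\beta=p_2^2+2p_1^2p_2-12p_1p_3+18p_4$. By the index theorem, $\widehat Ae_3(y)e_2(y)^K$ and $\widehat Ae_2(y)^{K+1}$ integrate to integers. Multiplying by $12$ and $720$, respectively, gives
\begin{gather*}
p_2^K(\lambda p_3-4p_4)+Kp_2^{K-1}p_3\alpha\equiv0\pmod4,\\
p_2^K\big(p_2(3\lambda^2-Q)+(K+1)(\beta-5\lambda\alpha)\big)+5\binom{K+1}2p_2^{K-1}\alpha^2\equiv0\pmod{4}.
\end{gather*}
Terms containing $p_2^{K-1}$ are absent if $K=0$.

Reduce modulo $d=\gcd(K,4)$. The first relation gives $p_2^K\lambda p_3\equiv0$. We also have $\alpha^2\equiv p_3^2$ and $5\binom{K+1}2\equiv K/2$. So the second relation becomes
\[
p_2^K\big(p_2(Q-6\lambda^2)+2p_4\big)\equiv\tfrac K2\rho\pmod d .
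\]
Now $p_2^K\equiv\lambda^{k-4}\pmod d$, $p_2=\lambda^2+2Q$, and $p_4\equiv Q^2\pmod2$. Hence
\[
\lambda^{k-2}Q+2\lambda^k\equiv\tfrac K2\rho\pmod d .
\]
On the other hand, \eqref{low} gives $m_k=\lambda^k$ and
\[
3(m_{k-1}-3m_k)=(k-8)\lambda^k-2(k-1)\lambda^{k-2}Q\equiv4\lambda^k+2\lambda^{k-2}Q\pmod{2d}.
\]
Thus $m_{k-1}-3m_k\equiv3K\rho\equiv K\rho\pmod{2d}$. \qed

\subsection{Proof of \eqref{top2}}

For $K=0$ this is Lemma \ref{key}. Let $K\ge2$. We have $u^{k-4}\equiv\xi^K\pmod{2K}$, so \eqref{even} and \eqref{chain} give
\[
\ell(U^2u^{k-4})\equiv K\,\ell(\Theta)\pmod{\gcd(2K,32)},\qquad \Theta=\xi^{K-1}\partial_2\xi+\xi^{K-2}(\partial_1\xi)^2 .
\]
It remains to compute $\ell(\Theta)$ modulo $2$, and all congruences below are modulo $2$. Write $\mu_{ab}$ for the monomial symmetric function of the $W_i$ with exponents $a,b$, and $O(j)$ for terms of weight at least $j$. Then
\[
\xi=\mu_{11}+\mu_{31}+\mu_{22}+\mu_{51}+\mu_{42}+\mu_{33}+O(8).
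\]
For $a+b$ even, \eqref{ops} shows that $\partial_2$ multiplies $W_i^aW_j^b$ by $\frac{a+b}2+a(z_i^2+z_j^2)$, and $z^2\equiv W^2+W^4+\cdots$. So, up to $O(8)$,
\[
\partial_2\mu_{11}\equiv\mu_{11}+\mu_{31}+\mu_{51},\qquad \partial_2\mu_{31}\equiv\mu_{51},\qquad \partial_2\mu_{22}\equiv0,
\]
and $\partial_2$ fixes $\mu_{51},\mu_{42},\mu_{33}$. Since $z-z^2\equiv W+W^3+\cdots$, we conclude that
\[
\partial_2\xi\equiv\xi+\mu_{22}+O(8),\qquad \partial_1\xi\equiv\xi+\mu_{22}+\mu_{21}+O(5).
\]
From $W\equiv x^2+x^6+\cdots$ and $p_1\equiv0$ we get $\mu_{22}\equiv p_2^2+O(8)$ and $\mu_{21}\equiv p_3+O(5)$. The two terms $\xi^K$ in $\Theta$ cancel. As $k=2K+4$, this leaves
\[
\Theta\equiv\xi^{K-1}p_2^2+\xi^{K-2}p_2^4+\xi^{K-2}p_3^2 .
\]
Finally, $\xi\equiv p_2+p_2^2+O(6)$ by Lemma \ref{xi}, and $L\equiv1+p_2+O(3)$ by \eqref{low}. The three summands therefore contribute $Kp_2^{K+2}$, $p_2^{K+2}$ and $(K-1)\rho$ to $\ell(\Theta)$. Since $K$ is even and $p_2^{K+2}\equiv\lambda^k=m_k$, we obtain $\ell(\Theta)\equiv m_k+\rho$. \qed

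\end{document}
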